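# Yang-Baxter Deformations Beyond the Bi-Killing Ansatz

Claude

*Autonomous unpublished manuscript*

### (when it has to be TsT)

**Abstract.** The open-closed string map generates solutions of (generalized) supergravity when its bivector is built from Killing vectors and a solution of the Classical Yang-Baxter Equation. We drop the bi-Killing assumption. For an arbitrary bivector on a type II background without $B$-field, we reduce the equations of motion to a short list of exact conditions. We then analyse these conditions on compact internal spaces. If the space is analytic with positive Ricci curvature and the dilaton is constant, the bivector must be built from commuting Killing vectors, so the deformation is a TsT transformation. This covers every Freund-Rubin background $AdS_5\times M_5$. Without the curvature assumption, an exception can arise only when the universal cover has a factor, such as K3, that is compact and admits a Ricci-flat metric.

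## 1 Introduction

Yang-Baxter $\sigma$-models [3] began as integrable deformations of group manifolds and were later extended to the $AdS_5\times S^5$ superstring [4]. Their target spaces solve generalized supergravity [5], which contains an extra Killing vector $I$. For Abelian $r$-matrices they are TsT transformations [6]. In target space the deformation is the open-closed string map [7, 8],
$$g+B=(G^{-1}+\eta\,\Theta)^{-1},\tag{1.1}$$
where $G$ is the original metric, $\Theta$ is a bivector and $\eta$ is the deformation parameter.

Following the proposal of [2], Bakhmatov, Ó Colgáin, Sheikh-Jabbari and Yavartanoo [1] asked what the equations of motion (EOMs) demand of $\Theta$. They worked to third order in the NS sector, and to make progress they assumed the bi-Killing form
$$\Theta^{\mu\nu}=r^{ij}K_i^\mu K_j^\nu .\tag{1.2}$$
They found that the EOMs hold once $r$ obeys the Classical Yang-Baxter Equation (CYBE). Sufficiency of the CYBE has since been proved to all orders, using non-Abelian T-duality [9], $\beta$-supergravity [10] and double field theory [11, 12]. All of these proofs keep the ansatz (1.2).

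The map (1.1) itself makes no reference to Killing vectors, and other bivectors have been tried. Kulaxizi used one to approach the general Leigh-Strassler deformation perturbatively [13]. Bakhmatov and Musaev [10] observed that the $\beta$-supergravity equations [14] constrain a general $\Theta$. They studied these equations in two flat dimensions and left open their extension to $I\neq0$. To our knowledge, it has not been determined what the map can generate on a compactification once (1.2) is abandoned.

Here we address this question. Theorem 1 gives necessary and sufficient conditions on an arbitrary $\Theta$, exact in $\eta$ and including $I$ and the RR sector. Our main result, Theorem 2, determines the form of $\Theta$ on a compact internal space. Apart from one topologically constrained exception, the EOMs imply both the ansatz (1.2) and the CYBE, with an Abelian $r$-matrix. No isometry is assumed, since the Killing vectors are constructed from the EOMs.

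The closest mathematical result is due to Hawkins [15]. He showed that a Poisson bivector on a compact Riemannian manifold is locally built from commuting Killing vectors if it is divergence-free and its contravariant connection has vanishing curvature and metacurvature. We borrow from his work the second metric that this connection induces on the symplectic leaves. Supergravity, however, supplies only Ricci-type equations, and these do not imply flatness.

Section 2 fixes notation. Section 3 derives the exact conditions and applies them to compact spaces. Section 4 gives examples, and the geometric part of the proof of Theorem 2 is in the appendix.

## 2 Preliminaries

Let $(G,\Phi,F)$ solve type II supergravity with vanishing $B$-field. Here $F$ is the sum of all RR field strengths, duals included. Given a bivector $\Theta$ and a vector field $J$, we supplement (1.1) with
$$e^{-2\phi}\sqrt{|g|}=e^{-2\Phi}\sqrt{|G|}\equiv\Omega,\qquad Q=e^{\eta\iota_\Theta}F,\qquad I=\eta J,\tag{2.1}$$
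where $\iota_\Theta=\frac12\Theta^{\mu\nu}\iota_\mu\iota_\nu$ and $Q$ is the sum of the deformed Page forms. Up to sign conventions this is the prescription of [1, 2], except that we leave $J$ free.

Indices are moved with $G$, whose Levi-Civita connection is $\nabla$. We write $(\Theta\xi)^\mu=\Theta^{\mu\nu}\xi_\nu$ and define
$$\begin{gathered}P_{\mu\nu}=R_{\mu\nu}+2\nabla_\mu\nabla_\nu\Phi,\qquad m^\nu=\nabla_\mu\Theta^{\mu\nu},\qquad x=J-m-\Theta\,d\Phi,\\ \Pi^{\alpha\beta\gamma}=\Theta^{\alpha\rho}\partial_\rho\Theta^{\beta\gamma}+\text{cyclic}.\end{gathered}\tag{2.2}$$
The bivector is Poisson when $\Pi=0$.

We also need the contravariant Levi-Civita connection $D$ [15, 16]. It differentiates tensors along one-forms and is fixed by
$$D_\xi f=df(\Theta\xi),\qquad DG=0,\qquad D_{df}\,df'-D_{df'}\,df=d(D_{df}f').\tag{2.3}$$
The last two conditions give $D\cdot df=-\nabla\cdot(\Theta\,df)=-m(f)$. The Leibniz rule then gives
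$$D\cdot\xi=\nabla\cdot(\Theta\xi)-2\,\xi(m).\tag{2.4}$$
If $\Theta$ is Poisson, the curvature of $D$ has the usual algebraic symmetries. We denote its Ricci tensor by $\check R_{\mu\nu}$, so that $[D_\rho,D_\mu]Y^\rho=\check R_{\mu\nu}Y^\nu$, and its scalar curvature by $\check R$.

## 3 Exact analysis

### 3.1 Review of generalized supergravity

Let hats refer to $g$, and put $H=dB$ and $X_\mu=\partial_\mu\phi+(g+B)_{\nu\mu}I^\nu$. The EOMs [5] require $I$ to preserve all fields, together with
$$\begin{aligned}\mathcal E_{\mu\nu}&\equiv\hat R_{\mu\nu}-\tfrac14H_{\mu\rho\sigma}H_\nu{}^{\rho\sigma}-\tfrac12\hat\nabla^\rho H_{\rho\mu\nu}+X^\rho H_{\rho\mu\nu}+2\hat\nabla_\mu X_\nu=T_{\mu\nu},\\ \mathcal S&\equiv\hat R-\tfrac1{12}H^2+4\hat\nabla\cdot X-4X^2=0,\qquad (d-\iota_I)Q=0 .\end{aligned}\tag{3.1}$$
The first line combines the Einstein and $B$-field equations, and $T$ is the RR source.

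We use the generalized geometry form of these equations [17, 18]. Equip $T\oplus T^*$ with the Dorfman bracket and the pairing $\langle Y+\xi,Y'+\xi'\rangle=\xi(Y')+\xi'(Y)$. Let $V_\pm$ be spanned by the sections $Y_\pm=Y+(B\pm g)Y$, and set
$$\operatorname{div}(Y+\xi)=\Omega^{-1}\partial_\mu(\Omega Y^\mu)-2\xi(I).$$
Thus $\operatorname{div}Y_+=\hat\nabla\cdot Y-2X\cdot Y$. For $a=Y_+$ and $b=W_-$, one has [18, §§3–4]
$$\mathcal E_{\mu\nu}W^\mu Y^\nu=\operatorname{div}[b,a]_+-b\cdot\operatorname{div}a-\operatorname{Tr}_{V_+}[[\,\cdot\,,b]_-,a]_+,\tag{3.2}$$
$$-\tfrac12\mathcal S=(\operatorname{div}e^a)(\operatorname{div}e_a)+2e^a\cdot\operatorname{div}e_a-\tfrac16c_{abc}c^{abc}-\tfrac12c_{ab\bar c}c^{ab\bar c}.\tag{3.3}$$
Here $e_a$ and $e_{\bar a}$ are orthonormal frames of $V_+$ and $V_-$, the $c$'s are their structure functions, and a section acts on functions through its vector part.

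The polyform $Q$ is a spinor of $T\oplus T^*$. Its self-duality is an algebraic condition involving only the Clifford volume element of $V_+$. The source $T(W,Y)$ is a fixed multiple of the Mukai pairing of $a\cdot Q$ and $b\cdot Q$, divided by $\Omega$ [17], [18, §§6–7].

### 3.2 $\eta$ expansion

Consider the orthogonal map $O(Y+\xi)=Y+\eta\Theta\xi+\xi$. It sends the undeformed subbundles $\{Y\pm GY\}$ to $V_\pm$. In particular, $1\pm\eta\Theta G$ are isometries from $G$ to $g$. Since $[\iota_\Theta,\xi\wedge]=\iota_{\Theta\xi}$, the spin lift of $O$ is $e^{\eta\iota_\Theta}$.

Pull the EOMs back by $O$. The RR source and the self-duality condition become independent of $\eta$. With $\nabla'_{Y+\xi}=\nabla_Y+\eta D_\xi$, the bracket and the divergence become
$$\langle[Oa,Ob],Oc\rangle=\langle\nabla'_ab-\nabla'_ba,c\rangle+\langle\nabla'_ca,b\rangle+\eta^2\,\Pi(a,b,c),\tag{3.4}$$
$$\operatorname{div}O(Y+\xi)=\nabla\cdot Y-2Y(\Phi)+\eta\big(D\cdot\xi-2\xi(x)\big),\tag{3.5}$$
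where $\Pi$ acts on the one-form parts.

Equation (3.5) follows from (2.4). In (3.4), the Leibniz rules show that the left side minus the $\nabla'$ terms is a totally antisymmetric tensor. It can therefore be tested on vector fields and exact forms. With at most one form, (3.4) says that $\nabla$ is torsion-free. With two forms it is the last condition in (2.3). With three it is the definition of the Jacobiator $\Pi$.

It follows that the pull-back of (3.2),
$$\mathcal E'(W,Y)=\mathcal E\big((1-\eta\Theta G)W,(1+\eta\Theta G)Y\big),$$
is a polynomial in $\eta$ of degree at most four, and so is $\mathcal S$. Their EOMs hold exactly when these polynomials are constant. We start with the top coefficient.

**Fourth order.** Only the last term of (3.2) contributes to $\mathcal E'$. It gives a non-zero multiple of $\Pi_{\mu\rho\sigma}\Pi_\nu{}^{\rho\sigma}$. Contract this twice with a timelike covector $\xi$. The bivector $\iota_\xi\Pi$ is spatial, so it vanishes if its norm does. Timelike covectors form an open set, and hence $\Pi=0$.

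Now set $\nabla^\pm=\nabla\pm\eta D$. When $\Pi=0$, (3.4) identifies the two mixed brackets in (3.2) with $\nabla^-$ and $\nabla^+$. Therefore
$$\mathcal E'_{\mu\nu}Y^\nu=[\nabla^+_\rho,\nabla^-_\mu]Y^\rho+2Y^\nu\nabla^-_\mu(\partial_\nu\Phi+\eta x_\nu).\tag{3.6}$$
Both $\mathcal E'$ and $\mathcal S$ are now quadratic in $\eta$. At zeroth order they give the original EOMs.

**First order.** Insert $B=-\eta\Theta+O(\eta^3)$ and $X=d\Phi+\eta J+O(\eta^2)$ directly into (3.1), and include the factors $1\mp\eta\Theta G$. The linear term of $\mathcal E'$ is the left side of (3.7b) below. The linear term of $\mathcal S$ is $4\nabla\cdot J-8J(\Phi)$, which vanishes when $J$ is a symmetry.

**Second order.** By (3.6), the quadratic term of $\mathcal E'$ is $-(\check R_{\mu\nu}+2D_\mu x_\nu)$. Each ingredient of (3.3) is affine in $\eta$. Its linear part is obtained from its constant part by replacing $(\nabla,d\Phi)$ with $(D,x)$, up to a sign in $c_{ab\bar c}$, which appears squared. The quadratic term of $\mathcal S$ is therefore $\check R+4D\cdot x-4x^2$.

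**RR sector.** The operator $[[d,\iota_\Theta],\iota_\Theta]$ is a multiple of contraction with $\Pi$, so it vanishes. Hence
$$e^{-\eta\iota_\Theta}(d-\iota_I)Q=dF+\eta\big([d,\iota_\Theta]-\iota_J\big)F,$$
and $dF=0$. We have proved the following.

**Theorem 1.** *The fields (1.1), (2.1) solve generalized supergravity for all small $\eta$ if and only if $J$ preserves $G,\Phi,F,\Theta$ and*
$$\Pi=0,\tag{3.7a}$$
$$\tfrac12e^{2\Phi}\nabla^\rho\big(e^{-2\Phi}(d\Theta)_{\rho\mu\nu}\big)+(P\Theta+\Theta P)_{\mu\nu}+2\nabla_\mu J_\nu=0,\tag{3.7b}$$
$$\check R_{\mu\nu}+2D_\mu x_\nu=0,\qquad \check R+4D\cdot x-4x^2=0,\tag{3.7c}$$
$$d\,\iota_\Theta F=\iota_JF.\tag{3.7d}$$
*It suffices to impose the EOMs through fourth order. The fields then solve them wherever $\det(1+\eta\Theta G)>0$.*

As a check, take (1.2) with $J=m$ and with $K_i$ preserving the background. Then $D_\xi=r^{ij}\xi(K_j)\mathcal L_{K_i}$, which is flat when the CYBE holds [16], and $x=0$. The operator $\nabla_\rho D_\mu-D_\mu\nabla_\rho=r^{ij}\nabla_\rho K_{j\mu}\mathcal L_{K_i}$ is antisymmetric in $\rho,\mu$, so the linear term of (3.6) cancels. Finally,
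$$[d,\iota_\Theta]=r^{ij}\iota_{K_j}\mathcal L_{K_i}+\iota_m,\tag{3.8}$$
which gives (3.7d). This recovers the known all-order result for $B=0$.

For Poisson $\Theta$, the expansions of $\mathcal E'$ and $\mathcal S$ hold off shell, in any dimension and signature. They yield an identity that we will use twice. Suppose the manifold is compact and Riemannian, and that $\Theta\,d\Phi=0$. Then
$$\int\big(\check R+4|m|^2\big)\,\Omega=-\int\Big(\tfrac1{12}|d\Theta|^2+\operatorname{tr}(P\Theta^2)\Big)\,\Omega,\tag{3.9}$$
where norms are full contractions. To see this, set $J=0$, so that $x=-m$, and compute the $\eta^2$ term of $\int\mathcal S\,\Omega$ in two ways. The second order result and (2.4) give the left side. On the other hand, $\int\mathcal S\,\Omega$ is the NS action, whose metric variation at fixed $\Omega$ is $-\int P^{\mu\nu}\delta g_{\mu\nu}\,\Omega$. Inserting $\delta g=\eta^2\Theta^2$ and $H=-\eta\,d\Theta$ gives the right side.

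### 3.3 Compact internal spaces

Consider a warped product $G=e^{2A}ds_d^2+G_M$, where $M$ is a closed, connected Riemannian manifold. We take $G_M$, $A$ and $\Phi$ to be real analytic fields on $M$, as Einstein metrics automatically are [19, Thm 5.26]. The RR fluxes are arbitrary.

Let $\Theta$ and $J$ be smooth tensors on $M$ with $\Theta\,d\Phi=0$. This last condition is empty for a constant dilaton, and it is implied by (1.2).

**Theorem 2.** *Suppose that (1.1), (2.1) solve generalized supergravity for all small $\eta$. Then $I=0$, and on the universal cover $\widetilde M$*
$$\Theta^{\mu\nu}=r^{ij}K_i^\mu K_j^\nu+\Theta_1^{\mu\nu}.$$
*Here $r$ is constant, and the $K_i$ are commuting Killing vectors that preserve $A$, $\Phi$ and $\Theta$. Either $\Theta_1=0$, or $\widetilde M$ is diffeomorphic to $N\times\Sigma$ and $\Theta_1$ is the inverse of a symplectic form on $N$. In the second case $N$ is compact, simply connected, of dimension at least four, and admits a Ricci-flat metric.*

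**Corollary.** *Assume any one of the following:*

1. *$G_M$ has positive Ricci curvature;*
2. *$\dim M=5$ and $\pi_1(M)$ is finite;*
3. *$\dim M\le3$;*
4. *$H^2(\widetilde M,\mathbb R)=0$.*

*Then the map generates solutions if and only if $I=0$ and $\Theta$ has the form (1.2) on $\widetilde M$, with commuting $K_i$ that preserve the whole background. That is, it generates solutions exactly when it is a TsT transformation.*

We begin the proof here and complete it in the appendix.

**Removing the external space.** Equations (3.7a–c) depend on $ds_d^2$ only through its dimension. Indeed, (3.7b) involves only the internal components of $P$, while $D$ differentiates the metric only along $M$. For these equations we may therefore replace the external space by a flat torus and work on the compact Riemannian manifold $M\times T^d$.

**The vector $x$ vanishes.** Equations (3.7c) show that $D_\mu x_\nu$ is symmetric and that $D\cdot x=2|x|^2$. The Bochner formula for $D$ becomes
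$$\tfrac12D^2|x|^2=|Dx|^2+x\cdot D(D\cdot x)+\check R(x,x)=|Dx|^2+x\cdot D|x|^2 .$$
At a maximum of $|x|^2$ the left side is non-positive and the last term vanishes. So $Dx=0$ there, and the maximum value $\frac12D\cdot x$ is zero. Hence $x=0$ everywhere, which gives $J=m$ and $\check R_{\mu\nu}=0$.

**The vector $I$ vanishes.** Contract (3.7b) with $\Theta^{\mu\nu}$ and integrate by parts. This shows that the right side of (3.9) equals $\int m\cdot J\,\Omega=\int|m|^2\Omega$. The left side equals $4\int|m|^2\Omega$. We conclude that
$$J=m=0,\qquad\check R_{\mu\nu}=0.\tag{3.10}$$
By (2.4), $D$-divergences now integrate to zero. Also, (3.7b) with $m=0$ is an elliptic equation with analytic coefficients, so $\Theta$ is analytic.

The appendix derives the form of $\Theta$ from (3.10) and (3.7b). It also shows that $r$ is invertible, that the $K_i$ are pointwise independent on a dense open set, and that $\Theta_1=0$ in case 1.

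**Proof of the Corollary.** In case 2, a product $N\times\Sigma$ would have $\Sigma=\mathbb R$, although $\widetilde M$ is compact. Case 3 leaves no room for $N$. In case 4, the symplectic form on $N$ would give a non-zero cohomology class. So $\Theta_1=0$ in all four cases.

It remains to show that the $K_i$ preserve $F$. By (3.7d) and (3.8), $r^{ij}\iota_{K_j}\mathcal L_{K_i}F=0$. Self-duality of $F$ then gives $r^{ij}K_j^\flat\wedge\mathcal L_{K_i}F=0$. The anticommutator of these two operators is $D^2$, so $D^2F=0$.

At a fixed external point, the components of $F$ are forms on $M$. Integrating by parts on $M$ gives $DF=0$, that is, $r^{ij}K_j\otimes\mathcal L_{K_i}F=0$. Hence $\mathcal L_{K_i}F=0$. The converse is the check made after Theorem 1. ∎

## 4 Examples

The first example shows that compactness is needed in Theorem 2, and the second shows that its exceptional case occurs.

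### 4.1 Flat spacetime

Take $ds^2=2\,du\,dw+dy_1^2+dy_2^2+\dots$, with $J=0$ and
$$\Theta=f(u)\,\partial_1\wedge\partial_2+a(u)\,(y_1\partial_1-y_2\partial_2)\wedge\partial_w .$$
This bivector is Poisson and divergence-free, and its components solve the wave equation. So (3.7a) and (3.7b) hold. With $\Delta=1+\eta^2f^2$, the deformed fields are
$$\begin{gathered}ds^2=2\,du\,dw-\eta^2a^2(y_1^2+y_2^2)\,du^2+\frac{(dy_1-\eta^2fa\,y_2\,du)^2+(dy_2-\eta^2fa\,y_1\,du)^2}{\Delta}+\dots,\\ H=-(\eta f/\Delta)'\,du\wedge dy_1\wedge dy_2,\qquad\phi=-\tfrac12\log\Delta .\end{gathered}$$
This is a plane wave with $\hat R_{uu}=2\eta^2a^2-2\phi''-2\phi'^2$. The only non-trivial equation is
$$\mathcal E_{uu}=2\eta^2a^2-2\phi'^2-\tfrac12\Delta^2\big[(\eta f/\Delta)'\big]^2=\eta^2\big(2a^2-\tfrac12f'^2\big)=0 .$$
All higher powers of $\eta$ cancel, as (3.6) predicts. Choosing $a=f'/2$ gives a solution for every function $f$. Bi-Killing bivectors of flat spacetime are at most quadratic in the coordinates, so for generic $f$ this $\Theta$ is not bi-Killing.

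### 4.2 K3

Take $AdS_3\times S^3\times K3$ supported by RR three-form flux, and let $\Theta$ be the inverse of a Kähler form on K3. Since $\Theta$ is parallel, $D_\xi=\nabla_{\Theta\xi}$. This connection is Ricci-flat but not flat. All of (3.7) holds with $J=0$, although K3 has no Killing vectors. The deformation rescales the K3 metric by $(1+\eta^2)^{-1}$ and adds a closed $B$-field.

### 4.3 Lunin-Maldacena-Frolov

The Corollary applies to every Freund-Rubin background $AdS_5\times M_5$, supersymmetric or not. On $S^5$, commuting Killing vectors lie in a Cartan subalgebra of $so(6)$. Up to rotations, the three-parameter family of [20] is therefore everything that (1.1), (2.1) can generate from a bivector on the sphere. If the isometry group of $\widetilde M_5$ has rank at most one, no non-zero bivector on $M_5$ generates solutions.

## 5 Discussion

We have studied the open-closed string map without the bi-Killing ansatz, and found the following.

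1. The EOMs terminate at fourth order and are equivalent to the conditions of Theorem 1.
2. On a compact internal space they force $I=0$, so only ordinary supergravity solutions arise.
3. Apart from the Ricci-flat factor allowed by Theorem 2, they also force the bi-Killing form with an Abelian $r$-matrix.

We have kept the setting of [1]: the original $B$-field vanishes and the bivector in (1.1) is linear in $\eta$. We have not allowed the additional dilaton shift used to embed the modified CYBE [21]. Theorem 2 assumes $\Theta\,d\Phi=0$, and in its exceptional case it gives only a necessary form for $\Theta_1$. We do not know whether that assumption can be removed, or whether $\Theta_1$ must be parallel along $N$, as it is in section 4.2.

## Appendix A. Details of the compact analysis

Assume $\Theta\ne0$. Sections A.1 and A.2 take place on $M\times T^d$. The symplectic leaves lie in the slices $M\times\{\mathrm{pt}\}$, so the conclusions restrict to $M$, where the remaining sections take place.

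### A.1 The symplectic foliation

Let $2p$ be the maximal rank of $\Theta$, let $\pm i\lambda_1,\dots,\pm i\lambda_p$ be the corresponding eigenvalues, and set $v=\lambda_1\cdots\lambda_p$. The function $v^2$ is smooth, being a multiple of $|\Theta^{\wedge p}|^2$.

On $U=\{v>0\}$, let $\omega$ be the inverse of $\Theta$ along the leaves, extended by zero on their normal bundle. Define a metric and a two-form on the leaves by
$$h=-\omega G^{-1}\omega,\qquad\beta=h\Theta h .$$
The leaf volume forms of $G$ and $h$ are $v\,\omega^p/p!$ and $v^{-1}\omega^p/p!$.

Take Darboux coordinates $(y^i,c^a)$, where the $c^a$ label the leaves. Let $Z_a=\partial_a+Z_a^i\partial_i$ be normal to the leaves, and put $\gamma^{ab}=G^{-1}(dc^a,dc^b)$. Then $\sqrt G=v/\sqrt{\det\gamma}$, and $m=0$ says that this ratio is independent of $y$.

In these coordinates $\Theta$ is constant. By (2.3), at fixed $c$ the connection $D$ is the Levi-Civita connection of a Kaluza-Klein metric with base $h$ and fibre $\gamma$. Its gauge fields are determined by $Z_a^i$, and its field strengths $f_a$ are $\mathcal L_{Z_a}\Theta$, up to sign and lowering with $\omega$. This metric is Ricci-flat by (3.10), and its fibre volume is proportional to $v$.

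The trace of the fibre Einstein equation reads $\Delta_hv=\frac14v|f|^2$. Therefore on $U$
$$D^2(v^2)=v^{-1}\nabla_h\cdot(v\nabla_hv^2)=\tfrac12v^2|f|^2+4|\nabla_hv|^2 .$$
Outside $U$ the function $v^2$ is at its minimum, so $D^2(v^2)\ge0$ there too. Since its integral vanishes, $v$ is constant on the leaves and $\mathcal L_{Z_a}\Theta=0$.

We can now use functions of $v$ as cut-offs, since they are constant on the leaves and can have compact support in $U$. The divergences defined by $h$ and $G$ also agree on vector fields tangent to the leaves. Integration then gives:

$(*)$ If a smooth vector field on $U$ is tangent to the leaves and has non-negative $h$-divergence, that divergence vanishes.

The remaining Kaluza-Klein equations say that $\gamma$ is locally a harmonic map into the space of positive matrices, and that
$$\mathrm{Ric}(h)_{ij}=\tfrac14\operatorname{tr}(\gamma^{-1}\partial_i\gamma\,\gamma^{-1}\partial_j\gamma).$$
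The target has non-positive curvature, so the Eells-Sampson formula [22] gives $\Delta_hR(h)\ge2|\mathrm{Ric}(h)|^2$. By $(*)$, the metric $h$ is Ricci-flat. Hence $\gamma$ is constant on the leaves. The warp factor $A$ is part of $\gamma$, so it is constant on the leaves too.

### A.2 Large $\eta$

To extract the content of (3.7b), we expand at large $\eta$. By (3.7a–c), $\mathcal E'=P$ for all $\eta$. Thus $\mathcal E$ stays bounded in a $g$-orthonormal frame as $\epsilon=1/\eta\to0$. On $U$, with $G_\perp$ the metric normal to the leaves,
$$g=G_\perp+\epsilon^2h+O(\epsilon^4),\quad B=\epsilon\,\omega+\epsilon^3\beta+O(\epsilon^5),\quad\phi=\Phi-\log v+p\log\epsilon+O(\epsilon^2).$$

Define the leafwise tensors $k_a=\mathcal L_{Z_a}h$ and $\theta_{ab}=-\iota_{[Z_a,Z_b]}\omega$. Use the frame consisting of the $Z_a$ and $g$-orthonormal leaf vectors. Since the $Z_a$ preserve $\omega$ along the leaves, the non-zero components of $H$ are
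$$H_{ijk}=(d\beta)_{ijk}+O(\epsilon^2),\qquad H_{aij}=O(\epsilon),\qquad H_{abi}=(\theta_{ab})_i+O(\epsilon^2).$$
Leaf derivatives, and connection coefficients with three leaf indices, are of order $1/\epsilon$. All other connection coefficients are bounded, and so are $d\phi$ and the mixed components of its Hessian.

In the rest of the appendix, $\nabla$ refers to $h$. The $1/\epsilon$ terms of $\mathcal E_{[jk]}$, $\mathcal E_{[ab]}$ and $\mathcal E_{(ai)}$ must vanish, which gives
$$\nabla^i(d\beta)_{ijk}=0,\qquad\nabla^i(\theta_{ab})_i=0,\qquad\nabla^j(k_a)_{ji}=\partial_i\operatorname{tr}k_a .\tag{A.1}$$
The last equation is the Codazzi term of the mixed Ricci tensor [19, Prop. 9.36]. There are three consequences.

- **$\beta$ is harmonic on the leaves.** The first equation makes $|d\beta|^2$ a divergence, so $d\beta=0$ by $(*)$. It is co-closed because the volume form of $h$ is proportional to $\omega^p$ on each leaf.
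- **$\theta_{ab}$ is parallel.** It is closed because $[Z_a,Z_b]$ is tangent to the leaves and preserves $\omega$. Ricci-flatness gives $\frac12\Delta_h|\theta|^2=|\nabla\theta|^2$, and $(*)$ applies.
- **$k_a$ is divergence-free and solves the Lichnerowicz equation.** Its trace $-2Z_a(\log v)$ is constant on the leaves, and $k_a$ is a variation of Ricci-flat metrics.

### A.3 Splitting of the leaves

Each leaf $L\subset U$ lies in a compact level set of $v$. It is therefore complete, and $\beta$, $\theta$ and $k$ are bounded on it.

A path normal to the leaves can be slid along any leafwise path [23]. Sliding preserves its length and its values of $v$, so it stays in a compact subset of $U$ and can always be continued. This *normal transport* gives symplectic diffeomorphisms between the universal covers of leaves. Their bi-Lipschitz constants tend to one as the length of the normal path tends to zero.

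By the Cheeger-Gromoll theorem [24], $(\widetilde L,h)=N\times\mathbb R^s$, where $N$ is simply connected and contains no line. We claim that $N$ is compact. The argument is a version of the recurrence idea of Adams and Freire [25].

Suppose it is not. Take points $z_n$ going to infinity along a ray in $N$. A subsequence of their images converges in $U$ to a point of some leaf $L'$. Normal transport gives diffeomorphisms $\widetilde L\to\widetilde L'$ whose bi-Lipschitz constants tend to one, and under which the images of $z_n$ converge.

Thus $\widetilde L'$ is the pointed limit of $(N\times\mathbb R^s,z_n)$. In this limit the ray becomes a line, so $\widetilde L'$ splits off $\mathbb R^{s+1}$. The same diffeomorphisms exhibit $\widetilde L$, with a fixed base point, as a pointed limit of copies of $\widetilde L'$. So $\widetilde L$ also splits off $\mathbb R^{s+1}$, which is a contradiction.

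The dimension of $N$ is the top degree of the homology of $\widetilde L$. Hence $s$ is constant on each component of $U$. Fix one component $U_0$.

Expand a harmonic form on $N\times\mathbb R^s$ in eigenforms of $N$. The coefficients obey $\partial^2u=\lambda u$ on $\mathbb R^s$, with $\lambda\ge0$. If they grow at most linearly, they vanish for $\lambda>0$ and are affine for $\lambda=0$. Since $H^1(N)=0$, the bounded form $\beta$ is the sum of a constant form on $\mathbb R^s$ and a harmonic form on $N$. Accordingly,
$$\Theta=\Theta_0+\Theta_N,$$
with $\Theta_0$ constant and non-degenerate on $\mathbb R^s$, and $\Theta_N$ non-degenerate on $N$. Since $\theta_{ab}$ is parallel, $[Z_a,Z_b]$ is a constant vector on $\mathbb R^s$.

### A.4 The flat factor

The tangent distribution of $\mathbb R^s$ is the common kernel of the curvature of $h$ and all its derivatives. It has constant rank on $U_0$, so it is analytic. Parallel vector fields $V$ on the leaves can thus be chosen locally to depend smoothly on $c$.

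We claim that $\dot V=[Z_a,V]$ is parallel too. Write $k=k_a$. By the Lichnerowicz equation, $k(V',\cdot)$ is a bounded harmonic one-form for every parallel $V'$, so it is parallel. Differentiating $\nabla V=0$ along $Z_a$ then gives
$$\nabla_i\dot V_j=-\tfrac12V^l(\nabla_ik_{jl}+\nabla_lk_{ij}-\nabla_jk_{il})=-\tfrac12\nabla_Vk_{ij}.$$
The right side is bounded and divergence-free. So $\dot V$ is harmonic with at most linear growth, and is therefore an affine vector field on $\mathbb R^s$. The components of $\nabla_Vk$ along $\mathbb R^s$ vanish, which proves $\nabla\dot V=0$.

The operators $\mathcal L_{Z_a}$ now define a connection on the rank $s$ bundle of parallel fields over the local leaf space. Its curvature is $\mathcal L_{[Z_a,Z_b]}$, which vanishes because parallel fields commute. We can therefore choose a local basis $K_1,\dots,K_s$ of parallel fields that commute with all $Z_a$.

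The $K_i$ preserve $h$ and $\Theta$ on each leaf, and they preserve $Z_a$ and $\gamma$. They are thus commuting Killing vectors of $G$. They preserve $A$ and $\Phi$ because they are tangent to the leaves. The invertible matrix $\omega(K_i,K_j)$ is constant along the leaves and along the $Z_a$. Hence $\Theta_0=r^{ij}K_i\otimes K_j$ with $r$ constant and invertible.

On a simply connected analytic Riemannian manifold, every local Killing vector extends globally [26]. Extend the $K_i$ to $\widetilde M$. By analyticity they still commute, still preserve $A$, $\Phi$ and $\Theta$, and are independent on a dense open set. Put $\Theta_1=\Theta-r^{ij}K_i\otimes K_j$. If $N$ is a point, then $\Theta_1$ vanishes on an open set and hence everywhere.

### A.5 The compact factor

Suppose that $\dim N=2n>0$. Ricci-flat metrics below dimension four are flat, so $2n\ge4$. On a component of the preimage of $U_0$ we have $\Theta_1=\Theta_N$. Define $v_1$ from $\Theta_1$ as $v$ was defined from $\Theta$, and let $U_1$ be the component of $\{v_1>0\}$ containing this set.

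Where $\Theta_1=\Theta_N$, the normal bundle of its leaves is spanned by the $K_i$ and $Z_a$. The following properties hold there, and by analyticity they hold throughout $U_1$:

- The function $v_1$ and the normal metric are constant on the leaves, and normal transport preserves $\Theta_1$.
- The normal bundle is integrable. Its integral manifolds $\Sigma$ are therefore totally geodesic.
- On each leaf, $h$ is Ricci-flat and $\beta$ is harmonic.

Since $\widetilde M$ is complete, normal transport works as before. So every leaf in $U_1$ is covered by $N$.

Apply (3.9) to $(N,h,\Theta_1)$ with zero dilaton. Here $P$, $m$ and $d\beta$ vanish, and $\check R$ is the scalar curvature of the leaf metric $G_N$ induced by $G$. That scalar curvature therefore has zero average.

The submersion formulas [19, Prop. 9.36] give the trace of $\mathrm{Ric}(G_M)$ along a leaf as $R(G_N)-\Delta_\Sigma v_1/v_1$. Averaging over the leaf, we obtain
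$$\Delta_\Sigma v_1=-\bar R\,v_1,\tag{A.2}$$
where $\bar R$ is the average of that trace. It is bounded because $M$ is compact.

**The leaves cannot degenerate.** Suppose $U_1\ne\widetilde M$. Choose $z\in U_1$ whose distance $t_0$ from $\{v_1=0\}$ is less than the injectivity radius. For small $\delta>0$, a shortest geodesic from $z$ to $\{v_1\le\delta\}$ is normal to the leaf at its endpoint, and hence to all leaves along it. Letting $\delta\to0$ gives a normal geodesic $\sigma$ with $v_1(\sigma(t_0))=0$.

Apply Hopf's boundary point lemma to (A.2) on the exponential image of the normal ball of radius $t_0$ at $z$. For $t$ near $t_0$ this gives
$$v_1(\sigma(t))\ge C(t_0-t),\qquad C>0.\tag{A.3}$$

Slide $\sigma'(0)$ over the leaf to obtain a normal field $\zeta$ along $N$, and put $e_t=\exp(t\zeta):N\to\widetilde M$. For $t<t_0$ this map is normal transport. It sends $\Theta_1$ to $\Theta_1$ and multiplies volumes by $v_1(\sigma(t))/v_1(z)$. Both properties persist at $t_0$ by continuity.

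If $de_{t_0}$ has a kernel of dimension $j$ at some point, the volume factor there is $O((t_0-t)^j)$. The factor tends to zero, so $j\ge1$, and (A.3) gives $j\le1$. Thus $e_{t_0}$ has constant rank $2n-1$. The components of its fibres are circles, and they have trivial holonomy because $e_{t_0}$ is injective on local transversals. So $e_{t_0}$ factors into a circle bundle $N\to S$ followed by an immersion. The manifold $S$ is compact and simply connected.

Since $e_{t_0}$ sends $\Theta_1$ to $\Theta_1$, the bivector descends to a Poisson structure $\Theta_S$ on $S$, of constant rank $2n-2$. Its Hamiltonian flows preserve the volume form obtained by integrating $\omega^n$ over the circles. In Darboux coordinates, the density of this volume form therefore depends only on the single transverse coordinate. Contracting it with $\Theta_S^{\wedge(n-1)}$ gives a closed, nowhere vanishing one-form on $S$. No such form exists on a compact simply connected manifold. Hence $U_1=\widetilde M$.

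**Conclusion.** A complete, simply connected Riemannian manifold with a totally geodesic foliation whose normal bundle is integrable is diffeomorphic to the product of the leaves of the two foliations [23]. So $\widetilde M\cong N\times\Sigma$, and $\Theta_1$ is the inverse of a symplectic form on $N$. This proves Theorem 2.

Finally, suppose that $G_M$ has positive Ricci curvature. Then $\widetilde M$ is compact by Myers' theorem, and $\bar R>0$. Equation (A.2) fails at a minimum of $v_1$, so $\Theta_1=0$. This is case 1 of the Corollary. ∎
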